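# Self-tuning disinformation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Clients who pick a server on the basis of old information make the loads oscillate, and misinforming some of them damps the oscillations. Existing schemes of this kind perform best only when matched to the delay $\tau$. We show that no such matching is needed. Let clients be sent to the apparently longer of two queues with probability $\max(1/4,\,1/2-1/|A|)$, where $A$ is the outdated difference in queue lengths. The root mean square of $A$ then has the optimal order $\sqrt\tau$ for every $\tau$. The rule has no memory and no adjustable parameter, and it extends to any number of servers. For many servers and long delays, the load variance approaches $\tau/\arctan(3/4)$, within 1.5% of the best linear feedback designed for a known delay. We also treat biased clients and periodically updated information.

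---

Advice about a shared resource is usually out of date when it is acted on. A road reported to be empty fills with drivers who heard the same report, and a server advertised as idle is flooded with requests [1,2]. The remedy is to make users respond more weakly. The right strength of the response depends on the age of the information, which whoever gives the advice may not know.

Metzler, Klein and Bar-Yam [3] studied two servers that give each client wrong information with a constant probability $p$. The difference in queue lengths then performs a delayed random walk [4]. Raising $p$ toward $1/2$ reduces the oscillations, but it increases the fluctuations and lowers the tolerance for biased clients. They concluded that the system must be monitored in order to choose $p$.

Later work has found good settings for a given delay. Los and Sauerwald [5] considered $n$ servers whose loads are published after every $n\tau$ requests. For $2\log n\le\tau\le n^2$, they obtained a maximal overload of the optimal order $\sqrt{\tau\log n}$ by letting a fraction of order $\sqrt{(\log n)/\tau}$ of the clients compare two servers. He, Yang and Yu [6] tune a similar fraction for queues with travel times. The linear equation $dx=-kx(t-\tau)dt+dB$, with $B$ a standard Brownian motion and $0<k\tau<\pi/2$, has stationary variance $(1+\sin k\tau)/(2k\cos k\tau)$ [7]. Its minimum, $1.532\,\tau$, is reached at $k\tau=\cos k\tau$ [8]. Each of these settings depends on $\tau$. A different approach lets a dispatcher with memory estimate the present queue lengths [9].

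In this paper we give one rule, without memory, that has the optimal order of imbalance for all delays at once. To our knowledge it is the first such rule. It makes the information *less* reliable when the reported imbalance is *larger*, so that the fluctuations themselves set the strength of the feedback. We first define the model and the rule and prove the bound on the imbalance. We then turn to adaptability, the limit of many servers, and periodic updates.

*The model –* There are $n\ge2$ servers and $N$ clients, with $N$ a multiple of $n$. In each unit of time, every server completes one request and $n$ clients submit new ones. Let $x_i$ be the length of queue $i$ minus $N/n$. As in the main part of Ref. [3], the servers are always busy, so $x$ ranges over the integer vectors with zero sum. We write

$$\langle x,y\rangle=\frac1n\sum_i x_iy_i,\qquad V=\|x\|^2=\langle x,x\rangle,\qquad \|x\|_\infty=\max_i|x_i|.$$

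Each client follows an independent recommendation that names server $i$ with probability $(1+u_i)/n$, where $\sum_iu_i=0$. The vector $u$ is computed from the state $\tau\ge1$ steps earlier. Thus

$$x(t+1)=x(t)+u(x(t-\tau))+\xi(t+1),\tag{1}$$

where $\xi$ is centered multinomial noise. We consider schemes with $|u_i|\le3/4$, so that the recommendations are always random.

For two servers we write $x=(a,-a)$ and $u=(g,-g)$. The difference in queue lengths is $A=2a$, and $A_{rms}$ is its stationary root mean square. The scheme of Ref. [3] is $g=-(1-2p)\,\mathrm{sign}\,a$.

Below, $E_t$ and $P_t$ are conditioned on the history up to time $t$, and $c,C$ denote positive absolute constants that may change from line to line. We will repeatedly use one consequence of the delay: *given the history up to $t$, all choices in the next $\tau$ steps are independent*, because their probabilities are already fixed.

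A single step satisfies

$$E_t\|\xi\|^2=1-\frac{1+\|u\|^2}{n},\qquad E_t\langle y,\xi\rangle^2\le\frac{1+\max_iu_i}{n}\|y\|^2.\tag{2}$$

For $j\le\tau$, the sum $S_j=\xi(t+1)+\dots+\xi(t+j)$ consists of $nj$ independent centered vectors $\zeta$, one per client. They satisfy $\|\zeta\|^2\le2/n$ and $E_t\langle y,\zeta\rangle^2\le2\|y\|^2/n^2$. Burkholder's inequality in Hilbert space and an expansion of the square give, respectively,

$$E_t\max_{i\le j}\|S_i\|^8\le Cj^4,\qquad \mathrm{Var}_t\|S_j\|^2\le Cj^2/n.\tag{3}$$

No scheme can correct the noise of the last $\tau$ steps, even if it knows $\tau$ and remembers all earlier states. Equation (2) therefore implies

$$EV\ge\left(1-\frac{25}{16n}\right)\tau,\qquad\text{and for two servers}\quad A_{rms}^2\ge\frac{7\tau}{8}.\tag{4}$$

A constant $p<1/2$ carries an additional cost. A step of $a$ has mean square $(1+g^2)/2$, so stationarity of $Ea^2$ requires $2(1-2p)E|a|\ge1/2$. Hence

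$$A_{rms}\ge\frac{1}{2(1-2p)}.\tag{5}$$

This is the growth of fluctuations observed in Ref. [3].

*Load-dependent disinformation –* Our rule is

$$u_0(x)=-\frac{x}{D(x)},\qquad D(x)=\max(V,\,2\|x\|_\infty),\tag{6}$$

with $u_0(0)=0$. The second entry in $D$ keeps all components of $u_0$ in $[-1/2,1/2]$. It is inactive when $V\ge4n$, because $\|x\|_\infty\le\sqrt{nV}$. The form $-x/V$ is that of James–Stein shrinkage [10], with the noise variance left out. Without delay, walks with a drift proportional to $1/x$ go back to Lamperti [11].

To accommodate biased clients, we allow $u=u_0-\beta x/\|x\|$ with $0\le\beta\le1/4$ when $n=2$. For $n>2$ we always take $\beta=0$. With two servers, the probability of wrong information is then

$$p(A)=\frac{1-\beta}{2}-\min\left(\frac14,\frac1{|A|}\right),\tag{7}$$

and a fair coin is used at $A=0$.

Our main result is the following. *For all $n\ge2$ and $\tau\ge1$, the system has a unique stationary state, in which*

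$$EV\le\left(EV^{5/4}\right)^{4/5}\le C\,(\tau+\beta^2\tau^2+n).\tag{8}$$

*In particular, for two servers,*

$$A_{rms}\le C\,(\sqrt\tau+\beta\tau).\tag{9}$$

At $\beta=0$ this matches the lower bound (4) for every delay. The fraction of time with $|A|\ge N$, when a queue would be empty, is then at most $C\tau/N^2$. The assumption of busy servers is thus consistent for $\tau\ll N^2$, whereas truthful information empties the queues at $\tau=N/2$ [3].

The reason for the power $1/|A|$ is a scaling property. An imbalance of order $\sqrt\tau$ causes a drift of order $1/\sqrt\tau$, which adds up to $\sqrt\tau$ during one delay, whatever $\tau$ is. The difficulty is that the drift is of order one near $x=0$, and each passage through that region produces a delayed kick. We bound these kicks first.

*The impact of noise –* Let $U_\ell=\sum_{j=0}^{\ell-1}u_0(x(t+j))$. We claim that for every history and every $\ell\le\tau$,

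$$E_t\|U_\ell\|^8\le C\ell^4,\qquad E_t\max_{\ell\le\tau}\|U_\ell\|^8\le C\tau^4.\tag{10}$$

We use the moment expansions familiar from the study of occupation times [12,13]. The eighth power is a sum over ordered times $0=j_0\le j_1\le\dots\le j_8<\ell$, each occurring at most $8!$ times. The first claim follows if the expectation of each product is at most

$$C\prod_{k=1}^8(1+j_k-j_{k-1})^{-1/2}\tag{11}$$

in modulus, since each factor sums to at most $2\sqrt\ell$.

For $n=2$, cancellations between the two signs of $a$ are needed. The first component $g_0(a)$ of $u_0$ equals $-1/a$ for $|a|\ge2$ and $-a/2$ otherwise. Its Fourier series is bounded:

$$\hat g_0(\varphi)=\sum_a g_0(a)e^{-ia\varphi}=i(\pi-\varphi-\sin\varphi),\qquad0<\varphi<2\pi.$$

Each step of $a$ is made by two independent clients with probabilities in $[1/8,7/8]$. Its characteristic function therefore has modulus at most $\chi(\varphi)=1-\frac7{16}\sin^2(\varphi/2)$. Insert the Fourier integral for each factor $g_0$, and change variables on the torus to $\psi_k=\varphi_k+\dots+\varphi_8$. Independence of the steps gives

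$$\left|E_t\prod_{k=1}^8g_0(a(t+j_k))\right|\le C\prod_{k=1}^8\int_0^{2\pi}\chi(\psi)^{j_k-j_{k-1}}\,d\psi,$$

which is bounded by (11).

For $n\ge3$ we can take absolute values. Put $d=n-1$. We first show that

$$P_t\big(\|x(t+j)\|\le r\big)\le(Cr/\sqrt j)^d\qquad(r\ge1,\ 1\le j\le\tau).\tag{12}$$

Every server has probability at least $1/(2n)$, so each client can be regarded as choosing uniformly with probability $1/2$. The number $\nu$ of uniform choices is at least $nj/4$, except with probability $e^{-nj/8}\le(4/j)^{d/2}$. Condition on $\nu$ and on the other choices. The uniform choices are distributed as $n$ independent Poisson variables of mean $\nu/n$, conditioned on having sum $\nu$. Each Poisson probability is at most $\sqrt{n/\nu}$, and the condition has probability at least $1/(e\sqrt\nu)$. No outcome therefore has probability above $e\sqrt n\,(n/\nu)^{d/2}$.

It follows that each value of $x(t+j)$ has probability at most $(C/j)^{d/2}$. The number of lattice points with $\|x\|\le r$ is at most $e^n(\sum_{k\in\mathbb Z}e^{-k^2/r^2})^d\le(Cr)^d$. This proves (12).

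Since $\|u_0\|\le\min(1,1/\|x\|)$ and $d\ge2$,

$$E_t\|u_0(x(t+j))\|\le\int_1^\infty\min(1,Cr^2/j)\,\frac{dr}{r^2}\le\frac C{\sqrt j}.$$

Conditioning successively at $t+j_7,\dots,t+j_0$ yields (11) for the product of the norms.

For the second claim in (10), write $U_\ell=E_{t+\ell}U_\tau-E_{t+\ell}(U_\tau-U_\ell)$. By the first claim, applied at time $t+\ell$, the last term always has norm at most $C\sqrt\tau$. The other term is a martingale in $\ell$, and Doob's inequality completes the proof.

*Stability for all delays –* As is usual for systems with delayed control [14], we add to the state the corrections that are already under way:

$$Y(t)=x(t)+\sum_{s=t-\tau}^{t-1}u(x(s)).$$

This quantity is used only in the proof. Fix $t\ge\tau$ and abbreviate $Y=Y(t)$, $y=\|Y\|$. By (1),

$$Y(t+\tau)=Y+U+S,\qquad U=\sum_{j=0}^{\tau-1}u(x(t+j)),\qquad S=S_\tau.$$

Let $L=\sqrt\tau+\beta\tau$, and let $W$ be the largest of $L$, $\|U\|$, $\|S\|$ and $\max_{0\le j\le\tau}\|x(t+j)-Y\|$. Since

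$$x(t+j)-Y=S_j-\sum_{s=t-\tau+j}^{t-1}u(x(s)),$$

Eqs. (3) and (10) give $EW^8\le CL^8$.

We follow the change in $y^{9/2}$. Put $Q(z)=\|z\|^2+\frac52\langle Y/y,z\rangle^2$, with any unit vector in place of $Y/y$ if $y=0$. Taylor's formula gives

$$\|Y(t+\tau)\|^{9/2}-y^{9/2}\le\tfrac92y^{5/2}\left[\langle Y,U+S\rangle+\tfrac12Q(U+S)\right]+C\left(y^{3/2}W^3+W^{9/2}\right).$$

Suppose first that $y\ge2W$. Every $x=x(t+j)$ then has $\|x\|\ge y/2$, and

$$\langle Y,u_0(x)\rangle\le-\frac VD+\frac{2W}{y},\qquad \frac{\langle Y,x\rangle}{\|x\|}\ge y-2W,\qquad\|U\|\le\frac{2\tau}{y}+\beta\tau.$$

Moreover, $V/D=1$ if $y\ge4\sqrt n$. Using $Q(U+S)\le Q(S)+CW\|U\|$ and $\tau\le W^2$, we obtain

$$\begin{aligned}\|Y(t+\tau)\|^{9/2}-y^{9/2}\le{}&\tfrac92y^{5/2}\left[\langle Y,S\rangle+\tfrac12Q(S)-\tau-\beta\tau y\right]\\&+C\left(y^{3/2}W^3+\beta\tau y^{5/2}W+W^{9/2}+\tau n^{5/4}\right).\end{aligned}\tag{13}$$

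If $y<2W$, both the left side and the first line on the right are $O(W^{9/2})$. So (13) holds in all cases.

Now take expectations. The term $\langle Y,S\rangle$ drops out. By (2), $E_tQ(S)/\tau$ is at most $7/4$ for $n=2$, and at most $1-1/n+15/(4n)\le23/12$ for $n\ge3$. The square bracket thus has conditional mean at most $-\tau/24-\beta\tau y$.

The error terms are absorbed with Young's inequality. For any $\epsilon>0$,

$$\beta\tau y^{5/2}W\le\epsilon\beta\tau y^{7/2}+C_\epsilon W^{9/2},\qquad y^{3/2}W^3\le\epsilon L^2y^{5/2}+C_\epsilon W^{15/2}/L^3.$$

We also have $\beta\tau y^{7/2}\ge(\beta\tau)^2y^{5/2}-L^{9/2}$. A small fixed $\epsilon$ therefore gives

$$E\|Y(t+\tau)\|^{9/2}-Ey^{9/2}\le-cL^2Ey^{5/2}+CL^2(L^2+n)^{5/4}.\tag{14}$$

Start from any fixed history. All moments are finite at finite times, because the steps are bounded. Sum (14) over $t=\tau,2\tau,\dots$ and use $\|x(t)\|\le y+W$. The long-run average of $EV^{5/4}$ over these times is then at most $C(L^2+n)^{5/4}$.

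The histories $(x(t-\tau),\dots,x(t))$ form a countable Markov chain. It is irreducible and aperiodic, since every multinomial outcome has positive probability. Only finitely many histories have $V$ below a given value, so the bounded average forces positive recurrence. The chain converges to its unique stationary state, and Fatou's lemma proves (8).

*Adaptability –* Return to two servers, and let each request go to server 1 with probability $b$, regardless of the recommendation. As $a\to\pm\infty$, the drift under rule (7) tends to $b\mp(1-b)\beta$. By Foster's criterion, applied to $|a|$, the system is stable whenever $b<\beta/(1+\beta)$. For the constant value $p=(1-\beta)/2$, this is exactly the condition $p<(1-2b)/(2-2b)$ of Ref. [3]. Rule (7) thus keeps that tolerance, while its imbalance (9) in the unbiased system is free of the term $1/(2\beta)$ in (5).

The term linear in $\tau$ cannot be removed as well. *Let $g$ be any rule that does not depend on $\tau$, with $|g|\le3/4$ and $g(a)\,\mathrm{sign}\,a\le-\beta<0$ for $|a|\ge a_0$, where $a_0$ is a positive integer. Then, without biased clients,*

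$$\liminf_{\tau\to\infty}E|A|/\tau>0.\tag{15}$$

The proof shows that large oscillations start much more easily than they stop. Let $\tau$ be large, $\delta=\beta^2/10$ and $K=\lceil3+6/\beta\rceil$. Call a time interval calm if all its noise sums over at most $\tau$ consecutive steps have modulus at most $\delta\tau$. By the Azuma–Hoeffding inequality, an interval of length $\ell$ fails to be calm with probability at most $2\ell\tau e^{-\delta^2\tau/2}$. Call $t$ a launch time if $|a(t)|\le\delta\tau$ and either $a\ge a_0$ throughout $[t-(1-\delta)\tau,t]$ or $a\le-a_0$ throughout that interval.

Consider a launch of the first kind, followed by calm noise. Then $a(t+j)\le4\delta\tau-\beta j$ for $j\le\tau$, so $a(t+\tau)\le-\beta\tau/2$. Steps have size at most one, so $a\le-a_0$ from $t+\beta\tau/2$ until at least $t+\tau+\beta\tau/2$. From then on, the drift is at least $\beta$ until $a$ returns to $-a_0$. The return occurs by time $t+K\tau$, because $|a(t+2\tau)|\le3\tau$ and each further $\tau$ steps gain at least $\beta\tau/2$. It is a launch time of the second kind. By symmetry the cycle repeats: while the noise stays calm, $|a|$ reaches $\beta\tau/2$ at least once in every $K\tau$ steps.

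Suppose now that $E|a|=o(\tau)$ along a sequence of delays. Put $\eta=\delta^2/100$ and $m=\lceil4\eta\tau\rceil$. An excursion beyond $\eta\tau$ contributes at least $\eta^2\tau^2/4$ to $\sum_s|a(s)|$. By Markov's inequality, $|a|\le\eta\tau$ therefore holds throughout $[t-K\tau,t+\tau]$ with probability at least $1/2$.

Given the history at $t$, the next $m$ steps all equal $+1$ with probability at least $64^{-m}$, independently of the following $\tau-m$ steps. Substituting these steps into a path of the kind just described puts $a$ between $\eta\tau$ and $8\eta\tau$ on $[t+m,t+\tau]$. Hence the event

$$G_t=\{|a|\le\eta\tau\text{ on }[t-K\tau,t],\text{ and }t+\tau\text{ is a launch time}\}$$

has stationary probability at least $64^{-m}/2$.

In a calm interval, no $G_t$ can occur more than $K\tau$ steps after the first one. Counting occurrences in an interval of length $\lfloor e^{\delta^2\tau/4}\rfloor$ gives $P(G_t)=O(\tau e^{-\delta^2\tau/4})$. The two bounds contradict each other, since $4\eta\log64<\delta^2/4$. This proves (15).

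*Many servers –* For large $n$ we can determine the constant in (8). *Under rule (6), as $n\to\infty$ with $\tau\ge5n$,*

$$\frac V\tau\longrightarrow\frac1\theta\approx1.554,\qquad\theta=\arctan\frac34,\tag{16}$$

*in probability and in mean in the stationary state.* The gain $1/V$ thus settles at $\theta/\tau$, although the rule does not contain $\tau$. The variance is within 1.5% of the value $1.532\,\tau$ for the best tuned linear equation [8].

We first derive the limiting equations. Let $B$ be the accumulated noise, with $B(0)=0$. Measure time in units of $\tau$ and the vectors $x,B$ in units of $\sqrt\tau$, interpolating linearly. By (3), (8), (10) and Kolmogorov's criterion, the inner products among the $x(t)$ and $B(s)$ are tight as continuous functions of two times. Any subsequential limit is positive semidefinite. It is therefore the family of inner products of two continuous curves, again called $x$ and $B$, in the Hilbert space they span. The law of $V(t)=\|x(t)\|^2$ does not depend on $t$.

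By (2), the inner product of a noise increment with any earlier vector has variance $O(1/n)$. Together with (3), this shows that almost surely in the limit, for $s\le t$,

$$\|B(t)-B(s)\|^2=t-s,$$

and that this increment is orthogonal to earlier increments and to $x(v)$ for $v\le s$.

The vector $x(t)-[B(t)-B(t-1)]$ is known at time $t-1$. Hence $\langle x(t),B(t)-B(t-1)\rangle=1$ in the limit, and $V(t)\ge1$. Since $\tau\ge5n$, the second entry of $D$ is inactive on any bounded interval with probability tending to one. With $k=1/V$, Eq. (1) becomes

$$x(t)-x(s)=B(t)-B(s)-\int_{s-1}^{t-1}k(v)x(v)\,dv.\tag{17}$$

We will show that every such solution has $V(t)\to1/\theta$.

Suppose that $k\le\kappa\le1$ at all times. For $t-2\le s<s+h\le t$ and $h<1$, Eq. (17) gives

$$\langle x(t),B(s+h)-B(s)\rangle\ge h\,[1-\kappa(t-1-s)_+].$$

Bessel's inequality on finer and finer partitions of $[t-2,t]$ yields $V\ge2-\kappa+\kappa^2/3$. Starting from $\kappa=1$, we obtain successively $k\le3/4$, $k\le0.696$ and $k\le0.683$. From now on $\kappa=0.683$.

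For $0\le\sigma\le1$ define

$$r_t(\sigma)=k(t-\sigma)\langle x(t),x(t-\sigma)\rangle,\qquad I(t)=\int_0^1r_t,\qquad(Tf)(\sigma)=\int_{1-\sigma}^1f.$$

Taking the inner product of (17) with $x(s)$, at $s=t-\sigma$, gives

$$r_t(\sigma)=1-k(t-\sigma)\,(Tr_{t-\sigma})(\sigma).\tag{18}$$

Expanding $\|x(t+h)\|^2$ to first order in $h$ gives

$$V'(t)=1-2r_t(1)=k(t-1)\,[2I(t-1)-V(t-1)].\tag{19}$$

Since $\kappa<1$, Eq. (18) keeps $r_t$ bounded as $t\to\infty$. Then $V'(t)$ is bounded, and it is negative whenever $V(t-1)$ is large. So $V$ is bounded too.

Using $\cos\theta=4/5$ and $\sin\theta=3/5$, one checks that

$$r^*(\sigma)=\cos\theta\sigma-\tfrac12\sin\theta\sigma$$

satisfies $r^*=1-\theta Tr^*$, $r^*(1)=1/2$ and $\int_0^1r^*=1/(2\theta)$. Together with $V=1/\theta$, it is a constant solution of (18) and (19).

To prove convergence to it, set $z=V-1/\theta$ and $w=2I-1/\theta$. Let $M$, $J$ and $f(\sigma)$ be the upper limits of $|z|$, $|w|$ and $|r_t(\sigma)-r^*(\sigma)|$ as $t\to\infty$. The function $H=1-r^*$ is convex, so $0\le H(\sigma)\le\sigma/2$. Also $\int_0^1H<0.2231$. Since $k-\theta=-k\theta z$, Eq. (18) implies

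$$f\le\kappa MH+\kappa Tf.$$

On $L^2[0,1]$, the operator $T$ has Hilbert–Schmidt norm $1/\sqrt2$, and $\int_0^1Tf\le\|f\|_2/\sqrt3$. With $\|H\|_2\le1/\sqrt{12}$, it follows that

$$J\le2\int_0^1f\le2\kappa M\left[0.2231+\frac{\kappa}{6(1-\kappa/\sqrt2)}\right]\le0.606\,M.\tag{20}$$

We bound $M$ in terms of $J$ by an estimate in the style of Yorke [15]. Equation (19) reads $z'(t)=k(t-1)[w(t-1)-z(t-1)]$, so $\limsup|z'|\le\kappa(J+M)$. After changing the signs of $z$ and $w$ if necessary, there are times $t\to\infty$ along which $z(t)\to M$ and $z'(t)\to0$. As $k$ is bounded below, $z(t-1)\le J+o(1)$ along these times. Now

$$z(t)=\left(1-\int k\right)z(t-1)+\int kw+\int k(s)\,[z(t-1)-z(s)]\,ds,$$

with all integrals over $[t-2,t-1]$. The first two terms add up to at most $J+o(1)$. The last is at most $\kappa^2(J+M)/2+o(1)$. With (20),

$$M\le J+\tfrac12\kappa^2(J+M)\le0.981\,M,$$

so $M=0$.

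Since the law of $V(t)$ does not depend on $t$, every subsequential limit has $V=1/\theta$ almost surely. The moment bound (8) gives convergence in mean as well, which proves (16).

*Periodic updates –* In Refs. [1,5], information is refreshed every $\tau$ steps. Under rule (6), the states at successive refresh times obey

$$x'=(1-\gamma)x+S,\qquad\gamma=\tau/D(x),$$

where $S=S_\tau$ and $\gamma=0$ at $x=0$. *As $n\to\infty$ and $\tau/\log n\to\infty$, the stationary state of this chain satisfies, in probability,*

$$V/\tau\to1,\qquad\|x\|_\infty\le(1+o(1))\sqrt{2\tau\log n}.\tag{21}$$

The optimal order of overload found in Ref. [5] is thus reached without knowing the period.

The choices within a period are conditionally independent, so (2), (3) and (12) still hold. Put $\rho=V/D$, with $\rho=0$ at $x=0$. The expected change of $V$ in one period is at most $\tau(1-2\rho+\gamma\rho)$. This tends to $-\tau$ for large $x$, so Foster's criterion gives a stationary state. In that state, a nonnegative function with bounded expected change cannot have a negative mean drift. Applied to $V$ and to $\mu=\|x\|_\infty$, this gives

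$$E\gamma\ge2E\rho-1,\qquad E[(1-|1-\gamma|)\mu]\le E\|S\|_\infty.\tag{22}$$

If $e$ is a unit vector parallel to the conditional mean of $x'$, then $\|x'\|^2\ge\|S\|^2-\langle e,S\rangle^2$. Equations (2) and (3) therefore give $P(V<(1-\epsilon)\tau)\le C_\epsilon/n$. This holds for every scheme in our class, so the variance in (21) is asymptotically optimal. Furthermore, $\gamma\le\tau\min(1,1/V)$, and (12) gives $E\gamma^2\le C$ for $n\ge6$. Hence $E(\gamma-1)_+\to0$ and $P(\gamma>3/2)\le C/n$.

We have $1-|1-\gamma|\ge\gamma/3$ for $\gamma\le3/2$, and $1-|1-\gamma|\ge-\gamma$ always. Also $\gamma\mu\le\sqrt{n\tau\gamma}$. The second inequality in (22) thus yields

$$E[\gamma\mu]\le3E\|S\|_\infty+4\sqrt{n\tau\,E\gamma\,P(\gamma>3/2)}\le C\sqrt{\tau\log n}=o(\tau),\tag{23}$$

where Bernstein's inequality was used for the coordinates of $S$.

Whenever $0<\rho<1$, we have $\gamma\mu=\tau/2$. By (23), $\rho=1$ with probability tending to one. The first inequality in (22) now gives $E\gamma\ge1-o(1)$, so $E|\gamma-1|\to0$ and $V/\tau\to1$.

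It also follows from (23) that $|1-\gamma|\mu=o(\sqrt{\tau\log n})$ in probability. Finally, each coordinate of $S$ has conditional variance at most $\tau+\gamma\mu=(1+o(1))\tau$. Bernstein's inequality and a union bound give $\|S\|_\infty\le(1+o(1))\sqrt{2\tau\log n}$, which completes the proof of (21).

*Discussion –* The conflict between oscillations and fluctuations found in Ref. [3] comes from holding the level of disinformation constant. When the reliability of the information falls inversely with the reported imbalance, both are kept at the order $\sqrt\tau$ that random recommendations impose anyway. No monitoring or estimate of the delay is required. With many servers, the same rule comes within 1.5% of the best tuned linear variance for a constant delay, and it attains the optimal variance for periodic updates.

The conflict with adaptability remains. A fixed restoring force at large imbalance protects against biased clients, but it leads to an imbalance linear in $\tau$. We have not determined the best coefficient of that term, nor optimized the constant in (8). The analysis assumes busy servers and a delay common to all clients, and the rule uses the whole vector of outdated queue lengths, whereas the scheme of Ref. [5] compares only two. Whether one rule can also handle an arbitrary mixture of delays is open.
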